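\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Fact}[Proposition]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Perm}{\mathcal{P}erm}
\newcommand{\Camb}{\mathcal{A}}
\newcommand{\Tam}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\lock}[2]{[\,#1 \mid #2\,]}

\title{Quasi-Identities of Permutohedra\\ and Tamari Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the implications between lattice equations that are valid
  in permutohedra and in Tamari lattices. Santocanale and Wehrung have
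  shown that the identities of either family form a decidable set, and
  our aim is to settle the same question for quasi-identities.
  Starting from Santocanale's description of the join dependency
  relation, we read an element of a Tamari lattice as a stack evolving
  in time, and we force finitely many such stacks to run a counter
  machine.

  Two operations on quasi-identities carry the construction over to
  the weak order of any finite Coxeter group. We obtain the following:
  \emph{there is a finite set $\Sigma$ of lattice inequalities such
    that no algorithm decides, given terms $p$ and $q$, whether
    $\Sigma$ implies $p \leq q$ in all permutohedra. The same $\Sigma$
    works for Tamari lattices, for multinomial lattices, and for the
    weak orders of finite Coxeter groups.} Consequently, it is
  undecidable whether a finite partial lattice embeds into a member of
  any one of these families.
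\end{abstract}

\section*{Introduction}

The permutohedron $\Perm(n)$ is the lattice of permutations of $n$
letters under the weak order. It contains as a sublattice the Tamari
lattice of bracketings of $n+1$ letters \cite{ht,sw13}. Permutohedra
belong in turn to two larger families, the multinomial lattices of
Bennett and Birkhoff \cite{bb} and the weak orders of finite Coxeter
groups \cite{bjbr}.

The study of the laws obeyed by these lattices goes back to Gr\"atzer
\cite[Problem 6]{gratzer}, who asked for a description of the
sublattices of Tamari lattices. Santocanale \cite{san} computed the
join dependency relation of multinomial lattices, and used it to tell
their dimensions apart by the identities $SD_{n}(\wedge)$ of
\cite{jipsen}. Santocanale and Wehrung \cite[\S 13]{sw13} then raised
two decision problems, for permutohedra, for Tamari lattices, and for
weak orders in general: whether a given finite lattice embeds into a
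member of the family, and whether a given identity holds throughout the
family. In \cite{sw18} they proved that the second problem is decidable
for permutohedra and for Tamari lattices, by translating it into a
tiling problem on a finite chain.

Both problems are instances of a single one, the \emph{uniform word
  problem}: decide whether finitely many given equations imply another
equation in all the lattices of the family. An identity is such an
implication with no hypotheses, and embeddability is tested by taking
as hypotheses the operation tables of a finite lattice. For the class
of all lattices the uniform word problem was solved by Skolem
\cite{skolem}. The procedure of \cite{sw18} does not allow hypotheses,
and as far as we know the problem has remained open for permutohedra
and for Tamari lattices.

We show that it is unsolvable, even when the hypotheses are fixed. More
precisely: \emph{for every recursively enumerable set $H \subseteq \N$
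  there is a computable sequence of quasi-identities $\Psi_{n}$, all
  with the same hypotheses, such that $\Psi_{n}$ fails in a Tamari
  lattice if $n \in H$, and $\Psi_{n}$ holds in the weak order of every
  finite Coxeter group if $n \notin H$.} This is Proposition
\ref{prop:main}. It covers at once all the classes lying between the
two families, and shows that the quasivarieties they generate have no
recursive axiomatization. Permutohedra thus behave like lattice-ordered
groups, whose identities are decidable \cite{hm} while their
quasi-identities are not \cite{gg}.

Two ideas of \cite{san} are the starting point of the proof. The first
is that a join irreducible element of a permutohedron depends exactly
on its restrictions to smaller intervals. This turns lattice
inequalities into statements about subdivisions of a chain, as was
worked out in \cite{sw13,sw18}. The second is that the terms occurring
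in $SD_{n}(\wedge)$ count the steps of such a subdivision; we use terms
of this kind to read the output of a machine. What we add is a set of
hypotheses that compels an arbitrary subdivision to contain a faithful
computation, and a method for locating a Tamari counterexample inside a
counterexample in a permutohedron or in a weak order of type $D$.

Our result makes the embedding problem undecidable for finite
\emph{partial} lattices. It does not settle that problem for finite
lattices, since we have no computable bound on the size of the
sublattices that our counterexamples generate.

\tableofcontents

\section{Notation and Background}

\subsection{Quasi-identities}

A \emph{quasi-identity} is a formula $\Sigma \Rightarrow p \leq q$,
where $p,q$ are lattice terms and $\Sigma$ is a finite set of
inequalities between lattice terms, the \emph{hypotheses}. It holds in
a lattice if every assignment of the variables that satisfies $\Sigma$
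also satisfies $p \leq q$. Quasi-identities are inherited by
sublattices and by products. Once an assignment is fixed, we use the
same symbol for a term and for its value.

\subsection{Permutohedra and their Cambrian quotients}

For $N \geq 1$ let $\mathcal{I}_{N} = \set{(y,z) \mid 0 \leq y < z \leq
  N}$. Identifying a permutation of $\set{0,\ldots,N}$ with its set of
inversions, $\Perm(N+1)$ is the set of the transitive subsets of
$\mathcal{I}_{N}$ whose complement is transitive too, ordered by
inclusion.

According to \cite{san}, a join irreducible element of $\Perm(N+1)$ is
given by a pair $(y,z) \in \mathcal{I}_{N}$ and a set of points
strictly between $y$ and $z$, and the elements it depends on are
obtained by shrinking the pair and restricting the set. Fix $U
\subseteq \set{1,\ldots,N-1}$. The join irreducible elements whose set
is a restriction of $U$ are then closed under join dependency, so that
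they determine a quotient of $\Perm(N+1)$. This quotient is a Cambrian
lattice \cite{reading06}, and has the following concrete form.

\begin{Definition}
  Let $\Camb_{U}(N)$ be the set of the transitive $a \subseteq
  \mathcal{I}_{N}$ such that, whenever $(y,z) \in a$ and $y < w < z$,
  \begin{align*}
    (y,w) & \in a \text{ if } w \in U\,, &
    (w,z) & \in a \text{ if } w \notin U\,.
  \end{align*}
  For $U = \set{1,\ldots,N-1}$ this is the \emph{Tamari lattice}
  $\Tam(N)$.
\end{Definition}

\begin{Proposition}[{\cite[\S\S 5--6]{sw13}}]
  \label{prop:subdirect}
  Each $\Camb_{U}(N)$ is a sublattice of $\Perm(N+1)$, in which the
  meet is the intersection and the join is the transitive closure of
  the union. Moreover, $\Perm(N+1)$ is a subdirect product of the
  lattices $\Camb_{U}(N)$.
\end{Proposition}

The next observation is immediate from the form of meets and joins.

\begin{Fact}
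  \label{fact:restrict}
  For $y < z$, keeping only the pairs that lie within $[y,z]$ is a
  lattice homomorphism from $\Camb_{U}(N)$ to the Cambrian lattice on
  the points $y,\ldots,z$. The latter is isomorphic to a Tamari lattice
  if all the points strictly between $y$ and $z$ are in $U$. By
  reversing the chain, the same is true if none of them is in $U$.
\end{Fact}

We also need that every principal filter of a permutohedron is
isomorphic to a principal ideal of it, see \cite[Proposition
3.1.6]{bjbr}.

\subsection{Counter automata}

The \emph{class} of $m \in \N$ is $\cl(0) = 0$ if $m = 0$, and
otherwise it is the element $\cl(m) \in \set{1,2,3}$ congruent to $m$
modulo $3$. For a class $\gamma$ we let $\gamma^{+} = \cl(\gamma+1)$,
so that $\cl(m)^{+} = \cl(m+1)$. We shall repeatedly use that numbers
differing by $1$ or $2$ have different classes.

\begin{Definition}
  An \emph{automaton} with $d$ counters consists of a finite set $Q$ of
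  states, an irreflexive relation $\to$ on $Q$, an initial state
  $\iota$, a set $F \subseteq Q$, and surjections
  $\tau_{1},\ldots,\tau_{d} : Q \to \set{0,1,2,3}$. We require that
  $\tau_{i}(\iota) = 0$ for all $i$, and that $a \to b$ implies
  $\tau_{d}(b) \in \set{\tau_{d}(a),\tau_{d}(a)^{+}}$.

  A \emph{run} is a sequence $(a_{r},m_{r})$, $0 \leq r \leq K$, in $Q
  \times \N^{d}$ such that
  \begin{align*}
    a_{0} & = \iota\,, & a_{r} & \to a_{r+1}\,, &
    |m_{r+1,i} - m_{r,i}| & \leq 1\,, &
    \cl(m_{r,i}) & = \tau_{i}(a_{r})\,.
  \end{align*}
  If $a_{K} \in F$, then the run \emph{outputs} $m_{K,d}$.
\end{Definition}

Along a run, the counters start at $0$ and the last one never
decreases.

\begin{Lemma}
  \label{lemma:minsky}
  Every recursively enumerable $H \subseteq \N$ is the set of outputs
  of an automaton.
\end{Lemma}
\begin{proof}
  By \cite{minsky}, there is a machine with finitely many registers,
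  using increments, decrements and tests for zero, that halts on input
  $n$ if and only if $n \in H$. Add a last register, and precede the
  program by a loop that increments this register and the input
  register together, an arbitrary number of times.

  Take as states the triples made of an instruction, a vector of
  classes, and a bit. Let $a \to b$ if their bits differ and some step
  of the machine leads from the instruction and classes of $a$ to those
  of $b$. Let $F$ consist of the states carrying the halting
  instruction. The class of a register tells whether it is zero, and
  its classes before and after a step determine a change by $-1$, $0$
  or $1$. Hence the runs are the computations of the machine.
\end{proof}

\section{Tamari Lattices as Systems of Stacks}

In a pair $(y,t)$ we shall call $y$ a \emph{row} and $t$ a \emph{time}.

\begin{Definition}
  Let $a \in \Tam(N)$ and $y < t$. We say that, at time $t$, the row
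  $y$
  \begin{itemize}
  \item is \emph{alive} in $a$ if $(y,t) \in a$,
  \item \emph{leaves} $a$ if $(y,t-1) \in a$ and $(y,t) \notin a$,
  \item \emph{sees} $a$ if some row $y'$ with $y \leq y' < t$ is alive
    in $a$.
  \end{itemize}
\end{Definition}

\begin{Lemma}
  \label{lemma:sees}
  Let $a,b \in \Tam(N)$.
  \begin{enumerate}
  \item A row $y$ that is alive in $a$ at time $t$ is alive in $a$ at
    all times $t'$ with $y < t' \leq t$.
  \item A row sees $a \vee b$ at time $t$ iff it sees $a$ or $b$ at
    time $t$.
  \item A row $y$ is alive in $a$ at time $t$ iff it sees $a$ at all
    times $t'$ with $y < t' \leq t$.
  \item We have $a \leq b$ iff, at every time, every row alive in $a$
    sees $b$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  The first item is part of the definition of $\Tam(N)$. For the
  second, a pair of $a \vee b$ is a path of pairs of $a \cup b$, and we
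  look at the last step of the path. In the third item, the condition
  is necessary by the first. For sufficiency we use induction on $t$.
  Let $(y',t) \in a$ with $y \leq y'$. If $y < y'$, then $(y,y') \in a$
  by induction, whence $(y,t) \in a$. The last item follows from the
  first and the third.
\end{proof}

In particular, a row does not see $a$ at the time it leaves $a$. Thus
the rows alive in $a$ behave as a stack, in which a row is removed only
together with all the later ones. This is a way of reading the
bracketing functions of \cite{ht}. The Lemma will be used freely from
now on.

An inequality $a \leq b \vee c$ requires certain rows to be present.
The following inequalities instead prevent a row from being removed.

\begin{Lemma}
  \label{lemma:lock}
  For $k,a_{1},\ldots,a_{l} \in \Tam(N)$, consider the inequality
  \begin{align}
    \label{eq:lock}
    (k \vee a_{1}) \wedge \ldots \wedge (k \vee a_{l}) & \leq k\,.
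  \end{align}
  If \eqref{eq:lock} holds, then no row sees all the $a_{h}$ at the
  time it leaves $k$. The converse is true provided that no pair
  $(y,y+1)$ belongs to all the $a_{h}$.
\end{Lemma}
\begin{proof}
  Suppose that $y$ leaves $k$ at time $t$ and sees all the $a_{h}$ at
  that time. Then $y$ sees each $k \vee a_{h}$ at all times up to $t$,
  so that $(y,t)$ violates \eqref{eq:lock}.

  Conversely, let $(y,t)$ violate \eqref{eq:lock}, with $t$ least. If
  $t = y+1$, then $(y,t)$ belongs to all the $a_{h}$. Otherwise $y$
  leaves $k$ at time $t$. It then sees each $k \vee a_{h}$ and does not
  see $k$, hence it sees all the $a_{h}$.
\end{proof}

\begin{Lemma}
  \label{lemma:normal}
  If $\Sigma \Rightarrow p \leq q$ fails in a Tamari lattice, then
  there is an assignment in some $\Tam(N)$ satisfying $\Sigma$, such
  that $(0,N) \in p$ and no row is alive in $q$ at time $N$.
\end{Lemma}
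\begin{proof}
  Take a failure and a pair $(y,t) \in p \setminus q$. At some time $t'
  \leq t$ the row $y$ does not see $q$. Restrict the assignment to
  $[y,t']$, by Fact \ref{fact:restrict}.
\end{proof}

\section{Quasi-Identities for a Counter Automaton}

\subsection{The hypotheses}

We fix an automaton. Our variables are $s$, two variables
$c_{a}^{0},c_{a}^{1}$ for each $a \in Q$, and a variable $k_{i,\gamma}$
for each counter $i$ and each class $\gamma$. It is convenient to treat
$s$ as belonging to an additional state $\ast \notin Q$. Thus we put
$c_{\ast}^{0} = c_{\ast}^{1} = s$ and $\tau_{i}(\ast) = 0$, and for $b
\in Q$ we let $\ast \to b$ iff $b = \iota$. The $c_{a}^{j}$ with $a \in
Q \cup \set{\ast}$ are the \emph{control variables}. Define
\begin{align*}
  c_{a} & = c_{a}^{0} \vee c_{a}^{1}\,, &
  u^{j} & = \bigvee \set{c_{a}^{j} \mid a \in Q \cup \set{\ast}}\,, \\
  x & = u^{0} \wedge u^{1}\,, &
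  e_{i,\gamma} & = \bigvee \set{c_{a} \mid a \in Q,\ \tau_{i}(a) = \gamma}\,,
\end{align*}
and let $\lock{k}{a_{1},\ldots,a_{l}}$ abbreviate the inequality
\begin{align*}
  (k \vee a_{1}) \wedge \ldots \wedge (k \vee a_{l})
  \wedge (k \vee u^{0}) \wedge (k \vee u^{1}) & \leq k\,.
\end{align*}
The set $\Sigma_{0}$ consists of the following inequalities, where $b
\in Q$, $a,a' \in Q \cup \set{\ast}$, $j \in \set{0,1}$, $i$ is a
counter, and $\gamma,\delta$ are classes:
\begin{align}
  & x \wedge c_{b} \leq s\,, \tag{S1} \\
  & c_{b} \leq k_{i,\tau_{i}(b)}\,, \tag{S2} \\
  & k_{i,\gamma} \leq k_{i,\gamma^{+}} \vee e_{i,\gamma}\,, \tag{S3} \\
  & \lock{k_{i,\gamma}}{k_{i,\delta}}
  && \text{if } \delta^{+} \neq \gamma\,, \tag{S4} \\
  & \lock{c_{a}^{j}}{c_{b}}
  && \text{if } a \not\to b\,, \tag{S5} \\
  & \lock{c_{a}^{j}}{c_{b},\,c_{a'}}
  && \text{if } a' \neq b\,, \tag{S6} \\
  & \lock{c_{a}^{j}}{c_{b},\,k_{i,\gamma}}
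  && \text{if } \gamma \notin \set{\tau_{i}(a),\tau_{i}(b)}\,, \tag{S7} \\
  & \lock{c_{a}^{j}}{c_{b},\,x}
  && \text{if } a \neq \ast\,. \tag{S8}
\end{align}
The current state will be carried by the least row alive in a control
variable, and (S5)--(S8) govern how this row hands over to a later one.
The value of counter $i$ will be the height of a pile of rows alive in
the $k_{i,\gamma}$, which is held in place by (S2)--(S4).

For the conclusions, we imitate the terms of $SD_{n}(\wedge)$, as they
are used in \cite{san}. Let $p_{-1} = s$ and, for $n \geq 0$,
\begin{align*}
  p_{n} & = x \wedge (p_{n-1} \vee e_{d,\cl(n)})\,, &
  q_{n} & = p_{n-1} \vee \bigvee_{a \in Q \setminus F} c_{a}\,.
\end{align*}
In any lattice $s = p_{-1} \leq p_{0} \leq p_{1} \leq \ldots \leq x$.
We denote by $\Phi_{n}$ the quasi-identity $\Sigma_{0} \Rightarrow
p_{n} \leq q_{n}$.

\subsection{From a run to a failure}

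\begin{Proposition}
  \label{prop:complete}
  If some run outputs $n$, then $\Phi_{n}$ fails in a Tamari lattice.
\end{Proposition}
\begin{proof}
  Let $(a_{r},m_{r})$, $0 \leq r \leq K$, be such a run. Put $t_{r} =
  2r+3$ and $N = t_{K}$, and call $2r+1$ and $2r+2$ the rows of step
  $r$. Let $\rho(t)$ be the greatest $r \geq 0$ with $t_{r} \leq t$,
  and let $\rho(t) = -1$ for $t \leq 2$. The variables are assigned the
  following pairs, and no others:
  \begin{itemize}
  \item $s = \set{(0,1),(0,2)}$,
  \item the row $y = 2r+1+j$ is alive in $c_{a_{r}}^{j}$ at a time $t >
    y$ iff $\rho(t) \leq r$,
  \item a row $y$ of step $r$ is alive in $k_{i,\tau_{i}(a_{r})}$ at a
    time $t > y$ iff $m_{r',i} \geq m_{r,i}$ for all $r'$ with $r \leq
    r' \leq \rho(t)$.
  \end{itemize}
  For example, if $K = 2$ and counter $i$ takes the values $0,1,0$,
  then the last times at which the rows are alive are as follows:
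  $$
  \begin{array}{l|ccccccc}
    \text{row} & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
    \text{in its control variable} & 2 & 4 & 4 & 6 & 6 & 7 & 7 \\
    \text{in } k_{i,0} & & 7 & 7 & & & 7 & 7 \\
    \text{in } k_{i,1} & & & & 6 & 6 & &
  \end{array}
  $$

  These sets belong to $\Tam(N)$ as soon as they are transitive. A
  control variable contains no two pairs $(y,t)$ and $(t,t')$, because
  $a_{r} \neq a_{r+1}$. Let $(y,t)$ and $(t,t')$ be in $k_{i,\gamma}$,
  where the rows $y$ and $t$ have steps $r \leq r'$. Note that $\rho(t)
  = r'-1$. If $r < r'$, then $m_{r'-1,i} \geq m_{r,i}$, hence $m_{r',i}
  \geq m_{r,i} - 1$, and equality is excluded since both values have
  class $\gamma$. In all cases $m_{r',i} \geq m_{r,i}$, and $(y,t') \in
  k_{i,\gamma}$ follows.

  The only pair $(y,y+1)$ in both $u^{0}$ and $u^{1}$ is $(0,1)$, and
  row $0$ sees $u^{0}$ and $u^{1}$ at all times. Therefore $x =
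  \set{(0,t) \mid 1 \leq t \leq N}$, and (S1) holds. The inequalities
  (S2) are clear.

  For (S3), let a row $y$ of step $r$ be alive in $k_{i,\gamma}$ at
  time $t$, and put $m = m_{r,i}$. If $\rho(t) < r$, then $y$ is alive
  in $e_{i,\gamma}$. Suppose that $\rho(t) \geq r$. If $m_{\rho(t),i} =
  m$, then $y$ sees $e_{i,\gamma}$ through the rows of step $\rho(t)$.
  If $m_{\rho(t),i} > m$, let $r' < \rho(t)$ be the last step before
  $\rho(t)$ with value $m$. Then $y$ sees $k_{i,\gamma^{+}}$ through
  the rows of step $r'+1$.

  We verify the remaining hypotheses by Lemma \ref{lemma:lock}. Its
  proviso is met, as $(0,1)$ lies in no $k_{i,\delta}$ and in no
  $c_{b}$ with $b \in Q$. A row of step $r$ leaves $k_{i,\gamma}$ at
  the time $t_{r'}$, where $r'$ is the first later step with $m_{r',i}
  = m_{r,i} - 1$. At that time no row of the steps $r,\ldots,r'-1$ is
  alive in any $k_{i,\delta}$. So our row sees $k_{i,\delta}$ only for
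  $\delta = \cl(m_{r,i}-1)$, which gives (S4).

  A row of step $r$ leaves its control variable at time $t_{r+1}$. The
  only control variables it then sees are those of $a_{r+1}$. It sees
  $k_{i,\gamma}$ only for $\gamma \in
  \set{\tau_{i}(a_{r}),\tau_{i}(a_{r+1})}$, and it does not see $x$.
  Except for the last assertion, the same is true of row $0$ leaving
  $s$ at time $t_{0}$, with $r = -1$ and $a_{-1} = \ast$. This gives
  (S5)--(S8).

  Finally, put $m_{-1,d} = -1$. We show by induction on $\ell \geq -1$
  that $(0,t) \in p_{\ell}$ iff $m_{\rho(t),d} \leq \ell$. This is true
  for $\ell = -1$. Let $\ell \geq 0$. As long as $m_{\rho(t),d} \leq
  \ell$, row $0$ sees $p_{\ell-1}$ or $e_{d,\cl(\ell)}$. At the first
  time with $m_{\rho(t),d} = \ell+1$ it sees neither: no other row is
  ever alive in $p_{\ell-1} \leq x$, and the only rows then alive in
  control variables are those of step $\rho(t)$. It follows that $(0,N)
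  \in p_{n}$, while no row is alive in $q_{n}$ at time $N$.
\end{proof}

\subsection{From a failure to a run}

An arbitrary failure may contain many rows that have nothing to do with
a computation, as well as abandoned attempts at one. We shall extract a
run by following the least row alive in a control variable.

Throughout this subsection we fix an assignment in $\Tam(N)$ satisfying
$\Sigma_{0}$, such that $(0,N) \in p_{n}$ and no row is alive in
$q_{n}$ at time $N$. As $p_{n} \leq x$, row $0$ sees $u^{0}$ and
$u^{1}$ at all times.

We construct a sequence of times $t_{r}$, rows $y_{r}$, and control
variables $v_{r}$, such that $y_{r}$ is the least row alive in a
control variable at time $t_{r}$, and $y_{r}$ is alive in $v_{r}$ at
that time. We write $b_{r}$ for the state to which $v_{r}$ belongs. The
pair $(0,1)$ is in $x$, hence in a control variable, hence in $s$ by
(S1). So we can start with time $1$, row $0$ and the variable $s$. If
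$y_{r}$ is still alive in $v_{r}$ at time $N$, we stop. Otherwise
$t_{r+1}$ is the time at which $y_{r}$ leaves $v_{r}$, and we choose
$y_{r+1}$ and $v_{r+1}$ as prescribed.

A row $w < y_{r}$ that is alive in a control variable at a time $t \geq
t_{r}$ would be so at time $t_{r}$. There is thus no such row. It
follows that $y_{r} \leq y_{r+1}$ and that
\begin{align}
  \label{eq:tracks}
  \text{every row } w \leq y_{r} \text{ sees } u^{0} \text{ and } u^{1}
  \text{ at all times } t \geq t_{r}\,.
\end{align}
Since $s \leq q_{n}$, the last state of the sequence is in $F$. We
discard everything that precedes the last occurrence of $\ast$, and
number the remaining terms by $r = -1,0,\ldots,K$. Thus $b_{-1} =
\ast$, the states $b_{0},\ldots,b_{K}$ are in $Q$, and $b_{K} \in F$.

\begin{Lemma}
  \label{lemma:handover}
  Let $-1 \leq r < K$. Then $b_{r} \to b_{r+1}$ and, at time $t_{r+1}$,
  \begin{enumerate}
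  \item only control variables of $b_{r+1}$ have rows alive in them,
  \item $y_{r}$ sees $k_{i,\gamma}$ only for $\gamma \in
    \set{\tau_{i}(b_{r}),\tau_{i}(b_{r+1})}$,
  \item $y_{r}$ does not see $x$, provided that $r \geq 0$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  When it leaves $v_{r}$, the row $y_{r}$ sees $u^{0}$, $u^{1}$, and
  every control variable that has a row alive in it. In particular it
  sees $c_{b_{r+1}}$. The four assertions follow by applying Lemma
  \ref{lemma:lock} to (S5), (S6), (S7) and (S8), with $b = b_{r+1}$.
\end{proof}

\begin{Definition}
  A \emph{pile} of height $m$ for counter $i$ at time $t$ is a sequence
  of rows $y_{-1} \leq w_{0} \leq w_{1} \leq \ldots \leq w_{m}$ such
  that each $w_{\ell}$ is alive in $k_{i,\cl(\ell)}$ at time $t$. Its
  \emph{top} is $w_{m}$.
\end{Definition}

\begin{Lemma}
  \label{lemma:piles}
  For $0 \leq r \leq K$, the piles for counter $i$ at time $t_{r}$ have
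  a greatest height $m_{r,i}$, and one pile of this height has top
  $y_{r}$. The sequence $(b_{r},m_{r})$ is a run.
\end{Lemma}
\begin{proof}
  We omit the index $i$. Along with the first assertion, we prove by
  induction that $\cl(m_{r}) = \tau(b_{r})$ and $|m_{r+1} - m_{r}| \leq
  1$. Together with Lemma \ref{lemma:handover}, this gives the second
  assertion.

  At time $t_{0}$ the row $y_{-1}$ sees $k_{\gamma}$ only for $\gamma =
  0$, because $b_{0} = \iota$. Moreover $y_{0}$ is alive in $k_{0}$ by
  (S2). Hence $m_{0} = 0$ and the claims hold for $r = 0$. Assume them
  for some $r < K$. Put $m = m_{r}$ and $\delta = \tau(b_{r+1})$, and
  let $w_{0} \leq \ldots \leq w_{m} = y_{r}$ be a pile at time $t_{r}$.

  \emph{The pile loses at most its top.} By (S4), \eqref{eq:tracks} and
  Lemma \ref{lemma:lock},
  \begin{align}
    \label{eq:leave}
    \text{if } w_{\ell} \text{ sees } k_{\gamma}
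    \text{ when it leaves } k_{\cl(\ell)}\,,
    \text{ then } \gamma^{+} = \cl(\ell)\,.
  \end{align}
  As $\cl(\ell+1)^{+} \neq \cl(\ell)$, the row $w_{\ell}$ stays alive
  in $k_{\cl(\ell)}$ as long as $w_{\ell+1}$ stays alive in
  $k_{\cl(\ell+1)}$. By (S2), $w_{m} = y_{r}$ is alive in $k_{\cl(m)}$
  up to time $t_{r+1} - 1$, and so the whole pile lasts up to that
  time. At time $t_{r+1}$ all its rows see $k_{\delta}$ through
  $y_{r+1}$. If $\delta^{+} \neq \cl(m)$, then $w_{m}$ stays by
  \eqref{eq:leave}, and with it the whole pile. If $\delta^{+} =
  \cl(m)$, then $m \geq 1$ and $\delta^{+} \neq \cl(m-1)$. In this case
  $w_{m-1}$ stays, and $w_{0},\ldots,w_{m-1}$ is a pile at time
  $t_{r+1}$.

  \emph{The height grows by at most one.} Suppose that $w'_{0}, \ldots,
  w'_{m+2}$ is a pile at time $t_{r+1}$. If $w'_{m+1} < y_{r}$, then
  $w'_{0},\ldots,w'_{m+1}$ is a pile at time $t_{r}$, contrary to the
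  choice of $m$. Hence $y_{r}$ sees both $k_{\cl(m+1)}$ and
  $k_{\cl(m+2)}$ at time $t_{r+1}$. These two classes differ from each
  other and from $\cl(m) = \tau(b_{r})$, contrary to Lemma
  \ref{lemma:handover}.2.

  Thus the greatest height $m' = m_{r+1}$ exists and $|m' - m| \leq 1$.
  By (S3), the top of a pile of height $m'$ sees $k_{\cl(m'+1)}$ or
  $e_{\cl(m')}$ at time $t_{r+1}$. The first alternative would yield a
  higher pile. So the second holds, and $\cl(m') = \delta$ by Lemma
  \ref{lemma:handover}.1.

  It remains to observe that $w_{0},\ldots,w_{m'-1},y_{r+1}$ is a pile
  at time $t_{r+1}$. If $m' \leq m$, this follows from the first part
  and (S2). If $m' = m+1$, then $\delta^{+} = \cl(m+2) \neq \cl(m)$, so
  that $w_{m}$ has stayed as well.
\end{proof}

\begin{Lemma}
  \label{lemma:output}
  The run of Lemma \ref{lemma:piles} outputs $n$.
\end{Lemma}
\begin{proof}
  Put $\mu_{r} = m_{r,d}$, $\mu_{-1} = -1$ and $t_{K+1} = N+1$, and
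  recall that $\mu_{r+1} - \mu_{r} \in \set{0,1}$. We must prove that
  $\mu_{K} = n$.

  Let $y = y_{-1}$. This row is alive in $s$ at time $t_{-1}$, so that
  $(y,N) \in x$ by \eqref{eq:tracks}. For $-1 \leq \ell \leq \mu_{K}$,
  let $\theta_{\ell} = t_{r+1}$, where $r$ is the last index with
  $\mu_{r} = \ell$. We claim that $y$ is alive in $p_{\ell}$ at all
  times $t$ with $y < t < \theta_{\ell}$. For $\ell = -1$ this is the
  definition of $t_{0}$. Let $\ell \geq 0$. Before time
  $\theta_{\ell-1}$, the row $y$ is alive in $p_{\ell-1}$ by induction.
  If $\theta_{\ell-1} \leq t < \theta_{\ell}$, then $t_{r} \leq t <
  t_{r+1}$ for some $r$ with $\mu_{r} = \ell$, and $y$ sees
  $e_{d,\cl(\ell)}$ through $y_{r}$. The claim follows. In particular
  $(y,N) \in p_{\mu_{K}}$. No row is alive in $p_{n-1}$ at time $N$,
  whence $\mu_{K} \geq n$.

  For the opposite inequality, we show by induction on $r \geq 0$ that
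  if some row is alive in $p_{\ell}$ at time $t_{r}$, then $\ell \geq
  \mu_{r}$. Take the least such $\ell$, and such a row $w$. By Lemma
  \ref{lemma:handover}.1 no row is alive in $s$, so that $\ell \geq 0$.
  This settles the case $r = 0$. Let $r \geq 1$. By the minimality of
  $\ell$, the row $w$ sees $e_{d,\cl(\ell)}$ at time $t_{r}$, whence
  $\cl(\ell) = \tau_{d}(b_{r}) = \cl(\mu_{r})$. Also $w$ is alive in
  $x$, so that $w < y_{r-1}$ by Lemma \ref{lemma:handover}.3. Therefore
  $w$ is alive in $p_{\ell}$ at time $t_{r-1}$, and $\ell \geq
  \mu_{r-1} \geq \mu_{r} - 1$. Comparing classes, we get $\ell \geq
  \mu_{r}$. Since row $0$ is alive in $p_{n}$ at time $t_{K}$, we
  conclude that $n \geq \mu_{K}$.
\end{proof}

Proposition \ref{prop:complete} and Lemmas \ref{lemma:normal} and
\ref{lemma:output} add up to the following.

\begin{Corollary}
  \label{cor:tamari}
  The quasi-identity $\Phi_{n}$ fails in some Tamari lattice if and
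  only if $n$ is an output of the automaton.
\end{Corollary}

\section{From Tamari Lattices to Coxeter Groups}

\subsection{Two operations on quasi-identities}

Permutohedra satisfy fewer laws than Tamari lattices \cite{sw13}, and
the preceding argument does not apply to them. We shall modify
$\Phi_{n}$ so that any failure of the new quasi-identity contains a
failure of $\Phi_{n}$ in a Tamari lattice.

\begin{Definition}
  Let $\Phi$ be a quasi-identity $\Sigma \Rightarrow p \leq q$ in a
  finite set $X$ of variables, and let $f,g$ be new variables.
  \begin{itemize}
  \item Take two copies $\Sigma' \Rightarrow p' \leq q'$ and $\Sigma''
    \Rightarrow p'' \leq q''$ of $\Phi$, in disjoint sets of variables.
    Then $\Phi^{\sharp}$ has the hypotheses $\Sigma' \cup \Sigma''$ and
    the conclusion $p^{\sharp} \leq q^{\sharp}$, where
    \begin{align*}
      q^{\sharp} & = g \vee q'' \vee (f \wedge q')\,, &
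      p^{\sharp} & = f \wedge p' \wedge
      \bigl(q^{\sharp} \vee (p'' \wedge q')\bigr)\,.
    \end{align*}
  \item The hypotheses of $\Phi^{\flat}$ are those of $\Phi$ together
    with $f \wedge \bigvee X \leq g \wedge \bigwedge X$. Its conclusion
    is $p^{\flat} \leq q^{\flat}$, where
    \begin{align*}
      q^{\flat} & = g \vee q\,, &
      p^{\flat} & = f \wedge (q^{\flat} \vee p)\,.
    \end{align*}
  \end{itemize}
\end{Definition}

In both cases the new hypotheses depend on $\Sigma$ and $X$ only.

\begin{Lemma}
  \label{lemma:operations}
  If $\Phi$ holds in a lattice $L$, then so do $\Phi^{\sharp}$ and
  $\Phi^{\flat}$. If $\Phi$ fails in some Tamari lattice, then each of
  $\Phi^{\sharp}$ and $\Phi^{\flat}$ fails in some Tamari lattice.
\end{Lemma}
\begin{proof}
  The first statement holds because $p'' \leq q''$ implies $p^{\sharp}
  \leq q^{\sharp}$, and $p \leq q$ implies $p^{\flat} \leq q^{\flat}$.
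  For the second, take an assignment in $\Tam(N)$ as in Lemma
  \ref{lemma:normal}.

  For $\Phi^{\flat}$, translate this assignment to the points
  $1,\ldots,N+1$ of $\Tam(N+1)$. Let $f$ consist of all the pairs
  $(0,t)$, and let $g = f \setminus \set{(0,N+1)}$. Then $f \wedge
  \bigvee X$ is empty and $(0,N+1) \in p^{\flat}$, while no row is
  alive in $q^{\flat}$ at time $N+1$.

  For $\Phi^{\sharp}$ we work in $\Tam(2N)$. Let $B$ be the set of all
  the pairs within $[N,2N]$. The map sending $a \in \Tam(N)$ to
  \begin{align*}
    a \vee B & = a \cup B \cup
    \set{(y,t) \mid (y,N) \in a,\ N < t \leq 2N}
  \end{align*}
  preserves joins and, by the expression on the right, meets. We
  interpret the first copy of the variables through this map, and the
  second copy by translating the assignment to $[N,2N]$. Let $f$
  consist of all the pairs $(0,t)$, and let $g = f \setminus
  \set{(0,2N)}$. The pair $(0,2N)$ is in $p'$ and not in $q'$. Hence $f
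  \wedge q' \leq g$, and no row is alive in $q^{\sharp} = g \vee q''$
  at time $2N$. On the other hand $(0,N) \in g$ and $(N,2N) \in p''
  \wedge q'$, so that $(0,2N) \in p^{\sharp}$.
\end{proof}

\subsection{Permutohedra}

\begin{Lemma}
  \label{lemma:shortest}
  Let $a,b,c \in \Camb_{U}(N)$ satisfy $a \leq b \vee c$, and let
  $(y,z) \in a \setminus b$ with $z - y$ least. Then there is a pair
  $(y',z') \in c \setminus b$ within $[y,z]$ such that
  \begin{itemize}
  \item either $y' = y$, or $y' \in U$ and $(y,y') \in a$,
  \item either $z' = z$, or $z' \notin U$ and $(z',z) \in a$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  Choose a path from $y$ to $z$ whose steps are in $b \cup c$. Let $z'$
  be the first point after $y$ on this path that equals $z$ or is not
  in $U$, and let $y'$ be the preceding point. The two items hold by
  the definition of $\Camb_{U}(N)$. The pairs $(y,y')$ and $(z',z)$,
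  when present, are in $a$ and are shorter than $(y,z)$, so that they
  are in $b$. As $(y,z) \notin b$, the step $(y',z')$ is not in $b$,
  and is therefore in $c$.
\end{proof}

We call $U$ \emph{initial} if $U = \set{1,\ldots,h}$ for some $h \geq
0$.

\begin{Proposition}
  \label{prop:initial}
  If $\Phi$ holds in all Tamari lattices, then $\Phi^{\sharp}$ holds in
  $\Camb_{U}(N)$ whenever $U$ is initial.
\end{Proposition}
\begin{proof}
  Consider a failure, and a shortest pair $(y,z) \in p^{\sharp}
  \setminus q^{\sharp}$. Apply Lemma \ref{lemma:shortest} with $c = p''
  \wedge q'$, to get a pair $(y',z') \in q'$.

  If $y < y'$, then $y' \in U$, so that all the points strictly between
  $y$ and $y'$ are in $U$. By Fact \ref{fact:restrict}, $\Phi$ holds
  after restriction to $[y,y']$. As $(y,y') \in p^{\sharp} \leq p'$, we
  get $(y,y') \in q'$. If $z' < z$, then no point strictly between $z'$
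  and $z$ is in $U$, and $(z',z) \in q'$ for the same reason. By
  transitivity $(y,z) \in q'$. But then $(y,z) \in f \wedge q' \leq
  q^{\sharp}$, a contradiction.
\end{proof}

\begin{Proposition}
  \label{prop:perm}
  If $\Phi$ holds in $\Camb_{U}(N)$ for all $N$ and all initial $U$,
  then $\Phi^{\flat}$ holds in all permutohedra.
\end{Proposition}
\begin{proof}
  Consider a failure in $\Perm(N+1)$. By the new hypothesis, the values
  of all the variables lie in the principal filter generated by $f
  \wedge \bigvee X$. This filter is isomorphic to a principal ideal, so
  we can assume that $f \wedge \bigvee X$ is empty. By Proposition
  \ref{prop:subdirect} we obtain a failure in some $\Camb_{U}(N)$, in
  which $f \wedge p$ is empty.

  Let $(y,z)$ be a shortest pair in $p^{\flat} \setminus q^{\flat}$.
  Lemma \ref{lemma:shortest} gives a pair $(y',z') \in p \setminus
  q^{\flat}$ within $[y,z]$. Suppose that $y' < h < h+1 < z'$, with $h
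  \notin U$ and $h+1 \in U$. From $(y',z') \in p$ we deduce $(y',h+1)
  \in p$, and then $(h,h+1) \in p$. In the same way $(y,z) \in f$
  yields $(h,h+1) \in f$. This is impossible. Hence the restriction of
  $U$ to $[y',z']$ is initial, and $\Phi$ holds after restriction to
  this interval. Thus $(y',z') \in q \leq q^{\flat}$, a contradiction.
\end{proof}

\subsection{Weak orders of type $D$}

Here it is convenient to replace pairs by modules. Let $\Pi$ be the
complex preprojective algebra of a simply laced Dynkin diagram. A
\emph{torsion class} is a class of finite dimensional $\Pi$-modules
that contains $0$ and is closed under isomorphisms, quotients and
extensions. The meet of two torsion classes is their intersection.
Their join consists of the modules having a filtration each of whose
factors lies in one of the two. We use two known results.
\begin{itemize}
\item The lattice of torsion classes is isomorphic to the weak order of
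  the Coxeter group of the diagram \cite{mizuno}; see also \cite{irrt}.
\item If $M \neq 0$ and every nonzero endomorphism of $M$ is
  invertible, then the dimension vector of $M$ is a positive root. This
  follows from \cite[Theorem 1.2]{irrt} and \cite[Theorem 2.7]{airt}.
\end{itemize}

\begin{Proposition}
  \label{prop:typeD}
  If $\Phi$ holds in all permutohedra, then $\Phi^{\sharp}$ holds in
  the weak order of type $D_{l}$, for every $l \geq 4$.
\end{Proposition}
\begin{proof}
  Let $\omega$ be one of the two end vertices at the fork of the
  diagram. Every positive root has coefficient at most $1$ at $\omega$.
  The modules vanishing at $\omega$ are the modules over the
  preprojective algebra of type $A_{l-1}$, and they are closed under
  submodules, quotients and extensions. By the description of meets and
  joins, intersecting torsion classes with this class of modules is a
  lattice homomorphism to a copy of $\Perm(l)$.

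  Take an assignment of torsion classes satisfying $\Sigma' \cup
  \Sigma''$. By the above, a module vanishing at $\omega$ lies in $q'$
  if it lies in $p'$, and lies in $q''$ if it lies in $p''$. Suppose
  that $p^{\sharp} \not\leq q^{\sharp}$, and let $M \in p^{\sharp}
  \setminus q^{\sharp}$ have least dimension. All the proper quotients
  of $M$ are in $q^{\sharp}$, hence no nonzero submodule of $M$ is. The
  image of a nonzero, non invertible endomorphism would be both a
  proper quotient and a nonzero submodule. So there is no such
  endomorphism, and $M$ has dimension at most $1$ at $\omega$.

  Now $M$ has a filtration with factors in $q^{\sharp}$ or in $p''
  \wedge q'$. Its first nonzero term $M_{1}$ is not in $q^{\sharp}$, so
  it is in $p'' \wedge q'$ and not in $q''$. Therefore $M_{1}$ does not
  vanish at $\omega$, and $M/M_{1}$ does. As $M/M_{1} \in p'$, we get
  $M/M_{1} \in q'$. By closure under extensions $M \in f \wedge q' \leq
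  q^{\sharp}$, a contradiction.
\end{proof}

\subsection{Undecidability}

The exceptional Coxeter groups are dealt with by the observation that
the terms $p_{n}$, like those of $SD_{n}(\wedge)$, become stationary in
a finite lattice.

\begin{Lemma}
  \label{lemma:short}
  If $n > 3l$, then $\Phi_{n}$ holds in every lattice of length at most
  $l$.
\end{Lemma}
\begin{proof}
  The chain $p_{0} \leq p_{3} \leq \ldots \leq p_{3l+3}$ has $l+2$
  terms, so that $p_{3h} = p_{3h+3}$ for some $h \leq l$. Each of its
  terms is obtained from the preceding one by the same three
  operations. Hence the increasing sequence of the $p_{\ell}$ is
  constant from $\ell = 3h$ on, and $p_{n} = p_{n-1} \leq q_{n}$.
\end{proof}

We can now prove the result announced in the Introduction.

\begin{Proposition}
  \label{prop:main}
  Let $H \subseteq \N$ be recursively enumerable. There are a finite
  set $\Sigma$ of lattice inequalities and a computable sequence of
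  quasi-identities $\Psi_{n}$ with hypotheses $\Sigma$, such that
  \begin{itemize}
  \item if $n \in H$, then $\Psi_{n}$ fails in some Tamari lattice,
  \item if $n \notin H$, then $\Psi_{n}$ holds in the weak order of
    every finite Coxeter group.
  \end{itemize}
\end{Proposition}
\begin{proof}
  By Lemma \ref{lemma:minsky}, choose an automaton whose outputs are
  the numbers $n + 361$ with $n \in H$. Let
  \begin{align*}
    \Psi_{n} & = \bigl(\bigl(\Phi_{n+361}^{\sharp}\bigr)^{\flat}\bigr)^{\sharp}\,.
  \end{align*}
  Its hypotheses do not depend on $n$. The first item follows from
  Corollary \ref{cor:tamari} and Lemma \ref{lemma:operations}.

  Suppose that $n \notin H$. By Corollary \ref{cor:tamari} and
  Propositions \ref{prop:initial} and \ref{prop:perm},
  $(\Phi_{n+361}^{\sharp})^{\flat}$ holds in all permutohedra. Hence
  $\Psi_{n}$ holds in type $A$ by Lemma \ref{lemma:operations}, and in
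  type $D$ by Proposition \ref{prop:typeD}.

  The weak order of type $B_{l}$ is the sublattice of $\Perm(2l)$ fixed
  by conjugation with the longest permutation, so $\Psi_{n}$ holds in
  it. The weak order of a dihedral group of order at least $6$ consists
  of two chains with common ends. Collapsing the inner elements of one
  chain to a point, and those of the other to two points, gives the
  pentagon $\Tam(2)$. These quotients separate the elements, and so
  $\Psi_{n}$ holds in this case too. The weak orders of types $E_{6}$,
  $E_{7}$, $E_{8}$, $F_{4}$, $H_{3}$ and $H_{4}$ have length at most
  $120$, and they satisfy $\Psi_{n}$ by Lemmas \ref{lemma:short} and
  \ref{lemma:operations}. Finally, the weak order of a reducible group
  is the product of the weak orders of its components.
\end{proof}

Let us say that a class $\K$ of lattices is \emph{intermediate} if
every Tamari lattice embeds into a member of $\K$, and every member of
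$\K$ embeds into the weak order of a finite Coxeter group. The Tamari
lattices and the permutohedra form intermediate classes, and so do the
weak orders of type $B$ and those of type $D$. The Cambrian lattices of
all finite types form another, being sublattices of weak orders
\cite{reading07}. So does any class of multinomial lattices of
unbounded dimension: a multinomial lattice of dimension $l$ is a
principal ideal of a permutohedron \cite{bb} and contains $\Perm(l)$
\cite{san}.

\begin{Corollary}
  \label{cor:undecidable}
  There is a finite set $\Sigma$ of lattice inequalities such that, for
  every intermediate class $\K$, the set of the quasi-identities with
  hypotheses $\Sigma$ that hold in $\K$ is not recursively enumerable.
\end{Corollary}
Indeed, take $H$ not recursive in Proposition \ref{prop:main}. Then
$\Psi_{n}$ holds in $\K$ exactly when $n$ lies in the complement of
$H$, which is not recursively enumerable.

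\begin{Corollary}
  The quasivariety generated by an intermediate class contains a
  relatively finitely presented lattice with unsolvable word problem.
  It has no recursively enumerable set of first order axioms.
\end{Corollary}
Indeed, the lattice presented by $\Sigma$ in this quasivariety
satisfies $p \leq q$ if and only if $\Sigma \Rightarrow p \leq q$ holds
in $\K$. Also, the consequences of a recursively enumerable set of
axioms are recursively enumerable.

\medskip

We end with the embedding problem. By a finite \emph{partial lattice}
we mean a finite set with two partial binary operations $\vee$ and
$\wedge$. An \emph{embedding} of it into a lattice is an injective map
that preserves these operations wherever they are defined. The argument
below is that of Evans \cite{evans}.

\begin{Corollary}
  No algorithm decides whether a finite partial lattice embeds into a
  member of a given intermediate class $\K$. In particular, this
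  applies to embeddings into Tamari lattices and to embeddings into
  permutohedra.
\end{Corollary}
\begin{proof}
  Write each inequality $p \leq q$ of $\Psi_{n}$ as the equation $p
  \vee q = q$, and let $l$ be the number of subterms that occur. We can
  list the partial lattices with at most $l$ elements that admit an
  assignment for which all these subterms are defined, the hypotheses
  hold, and the conclusion fails. If one of them embeds into a member
  of $\K$, then $\Psi_{n}$ fails in that member. Conversely, the values
  of the subterms in a failure of $\Psi_{n}$ form such a partial
  lattice. An algorithm for embeddability would therefore decide
  whether $\Psi_{n}$ holds in $\K$, and hence whether $n \in H$.
\end{proof}

\end{document}
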